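\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\cx}{\mathrm{cx}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Wasserstein projections: short proofs]{Short Proofs for Wasserstein Projections in Stochastic Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Wasserstein projection, duality, convex order, subharmonic order}

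\begin{abstract}
We give short proofs of the theorems of Kim and Ruan on backward and forward Wasserstein projections. The general duality comes from a single application of the Hahn--Banach theorem. On non-compact spaces its original statement needs a correction, as two counterexamples show. The convex order theorem is proved unchanged: both dualities, both dual optimizers, the contraction and its inverse expansion are read off from one ordinary optimal coupling. We also derive the subharmonic order theorem, taking account of mass that reaches the boundary.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A convex cone $\A$ of Borel functions, called a \emph{defining class}, orders probability measures: $\eta\le_\A\nu$ means that
\[
\int\varphi\,d\eta\le\int\varphi\,d\nu
\]
for every $\varphi\in\A$ for which both integrals exist. Convex functions give the convex order, and subharmonic functions give the subharmonic order. When two measures $\mu\in P_k(X)$ and $\nu\in P_k(Y)$ are not ordered, one can ask for the cheapest change to either of them that makes them so. For a lower semicontinuous cost $c:X\times Y\to[0,\infty]$, let $\T_c(\xi,\eta)=\inf_{\pi\in\Pi(\xi,\eta)}\int c\,d\pi$. The \emph{backward} and \emph{forward projections} are the minimizers in
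\begin{align*}
\T_c(\mu,\PP^\A_{k,\le\nu})&=\inf\{\T_c(\mu,\eta):\eta\in P_k(Y),\ \eta\le_\A\nu\},\\
\T_c(\PP^\A_{k,\mu\le},\nu)&=\inf\{\T_c(\xi,\nu):\xi\in P_k(X),\ \mu\le_\A\xi\}.
\end{align*}
The dual values $\D_c(\mu,\PP^\A_{k,\le\nu})$ and $\D_c(\PP^\A_{k,\mu\le},\nu)$ are both of the form
\[
\sup\Big\{\int\psi\,d\mu-\int\varphi\,d\nu:\ \psi\in C_{b,k}(X),\ \varphi\in C_{b,k}(Y),\ \psi(x)-\varphi(y)\le c(x,y)\Big\},
\]
with the constraint $\varphi\in\A$ in the backward case and $\psi\in\A$ in the forward case.

The central statement of Kim and Ruan \cite{KR} is the duality $\T_c=\D_c$, which they develop into structure theorems for the convex and subharmonic orders. Our Theorems \ref{t1}--\ref{t3} correspond to their Theorems 1--3. All references to \cite{KR}, including the corrections, concern the arXiv version of October 2021. No result of that paper is used in our proofs.

For the backward duality, \cite[Theorem 4.3]{KR} assumes:
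\begin{itemize}
\item[(a1)] $\A$ and $\A\cap C_{b,k}$ induce the same order on $P_k(Y)$;
\item[(a2)] $c(x,y)+\alpha^{-1}\|x\|^k-\alpha\|y\|^k$ is bounded below for some $\alpha>0$.
\end{itemize}
Under these assumptions alone the duality is \emph{false}, even for the quadratic cost on $\R$, because mass or $k$-th moment can be lost at infinity. The following conditions prevent the two kinds of loss:
\begin{itemize}
\item[(b1)] either $k>0$ and closed balls of $Y$ are compact, or for each $\epsilon>0$ there is a nonnegative $\rho\in\A\cap C_{b,k}$ with $\int\rho\,d\nu\le\epsilon$ and $\rho\ge1$ outside a compact set;
\item[(b2)] the order on $P_k(Y)$ is already induced by those $\varphi\in\A\cap C_{b,k}$ for which $\varphi+\epsilon\|\cdot\|^k$ is bounded below for every $\epsilon>0$.
\end{itemize}
To say what remains true without them, call a positive linear functional $L$ on $C_{b,k}(X\times Y)$ a \emph{generalized plan} if
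\[
L(u)=\int u\,d\mu\quad(u\in C_{b,k}(X)),\qquad L(\varphi)\le\int\varphi\,d\nu\quad(\varphi\in\A\cap C_{b,k}(Y)).
\]
Its cost is $L(c)=\sup\{L(g):g\in C_{b,k}(X\times Y),\ g\le c\}$.

\begin{mainthm}\label{t1}
Let $X,Y$ be locally compact Polish spaces, $k\ge0$, $\mu\in P_k(X)$ and $\nu\in P_k(Y)$.
\begin{enumerate}
\item Under \textup{(a2)}, $\D_c(\mu,\PP^\A_{k,\le\nu})$ is the least cost of a generalized plan.
\item Under \textup{(a2)}, \textup{(b1)} and \textup{(b2)}, a backward projection exists and
\[
\T_c(\mu,\PP^\A_{k,\le\nu})=\D_c(\mu,\PP^\A_{k,\le\nu}).
\]
\item If these three conditions hold for $-\A$, with $(X,\mu)$ and $(Y,\nu)$ exchanged, then a forward projection exists and
\[
\T_c(\PP^\A_{k,\mu\le},\nu)=\D_c(\PP^\A_{k,\mu\le},\nu).
\]
\end{enumerate}
\end{mainthm}

Neither (b1) nor (b2) can be dropped (Section \ref{s:gap}). Both follow from (a1) on compact spaces and in the other cases of Remark \ref{r:cases}. Every duality stated in \cite{KR} for compact spaces or for a specific order is recovered below.

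The argument in \cite{KR} applies the Fenchel--Rockafellar theorem to three auxiliary functionals. It is run on compact spaces, and then again with a perturbation and a decomposition of $(C_{b,k})^*$. We use one sublinear functional for all cases. Producing couplings by the Hahn--Banach theorem goes back to Strassen \cite{St}, and Edwards \cite{Ed} proved the Kantorovich duality in this way. Here the cost and the dual value are built into the functional, so that $c$ need not be approximated. Pramenkovi\'c \cite{Pr} gives another route, through weak transport duality, for cones that are stable under suprema.

Next let $\A_\cx$ be the class of proper lower semicontinuous convex functions on $\R^d$. A \emph{convex expansion} is a function $f+\frac12|\cdot|^2$ with $f\in\A_\cx$. Its Legendre transform is a \emph{convex contraction}. By Moreau \cite{Mo}, the convex contractions are exactly the convex $\Phi:\R^d\to\R$ with $\frac12|\cdot|^2-\Phi$ convex, and they are $C^1$ with $1$-Lipschitz gradient.

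\begin{mainthm}\label{t2}
Let $\mu,\nu\in P_2(\R^d)$. There is a convex contraction $\Phi$ with the following properties.
\begin{enumerate}
\item The four values
\[
\T_2(\mu,\PP^\cx_{k,\le\nu}),\quad\D_2(\mu,\PP^\cx_{k,\le\nu}),\quad\T_2(\PP^\cx_{k,\mu\le},\nu),\quad\D_2(\PP^\cx_{k,\mu\le},\nu)
\]
are equal to one number $M$, the same for $k=1$ and $k=2$.
\item The function $\varphi=2\Phi^*-|\cdot|^2$ lies in $\A_\cx\cap L^1(\nu)$ and $J_b(\varphi)=M$. The unique backward projection is $(\nabla\Phi)_\#\mu$.
\item The function $\psi=|\cdot|^2-2\Phi$ lies in $\A_\cx\cap C_{b,2}$ and $J_f(\psi)=M$. If $\nu$ is absolutely continuous, the unique forward projection is $(\nabla\Phi^*)_\#\nu$, and it is absolutely continuous.
\item The two maps are inverse to each other: $\Phi^*$ is a convex expansion, and $y=\nabla\Phi(x)$ if and only if $x\in\partial\Phi^*(y)$. Also $\psi=Q_2\varphi$ and $\varphi=Q_{\bar2}\psi$.
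\end{enumerate}
\end{mainthm}

Here $J_b$ and $J_f$ are the dual functionals \eqref{e:J}. Item (2) is due to Gozlan and Juillet \cite{GJ}. Uniqueness and the equality of the two primal values are due to Alfonsi, Corbetta and Jourdain \cite{ACJ}. The proof in \cite{KR} combines the general duality, the theorem of \cite{GJ} and a compactness argument for forward potentials. Other proofs of the backward half rest on a monotonicity principle for weak transport \cite{BBP}, on weak transport duality with attainment \cite{BPRS}, or on compactness of potentials \cite{GNT}. The account in \cite{KKN} takes the forward half from \cite{KR}.

Our proof needs none of these tools, nor Theorem \ref{t1}, nor Strassen's martingale theorem. As in \cite{GJ,ACJ}, we minimize $\E|W|^2$, where $W=U-\E[V|U]$, over couplings $(U,V)$ of $\mu$ and $\nu$. The point is that \emph{$(W,V)$ is then an ordinary optimal coupling}, and its convex potential solves the whole problem. Related first-order conditions appear in \cite{ELN} and, on the line, in \cite{BDHN}. Hilbert space formulations appear in \cite{KKN} and, for discrete $\mu$, in \cite{BGMN}. The proximal form of $\nabla\Phi$ is noted in \cite{BPRS}, and the translation that turns a backward competitor into a forward one follows \cite{ACJ}.

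Finally, let $\A_\sh$ be the class of bounded continuous subharmonic functions on the domain in question. We take $k=0$ and omit it. Following \cite{KR}, the Legendre transform of a function $\theta$ that is bounded below is a \emph{Laplacian contraction} if $\Delta\theta\ge d$, and a \emph{Laplacian expansion} if $\Delta\theta\le d$.

\begin{mainthm}\label{t3}
Let $X,Y\subset\R^d$ be bounded, convex and open, $\mu\in P(X)$ and $\nu\in P(Y)$.
\begin{enumerate}
\item $\T_2(\mu,\PP^\sh_{\le\nu})=\D_2(\mu,\PP^\sh_{\le\nu})$ and $\T_2(\PP^\sh_{\mu\le},\nu)=\D_2(\PP^\sh_{\mu\le},\nu)$. A backward projection $\bar\mu$ exists.
\item Let $\nu$ have a density bounded away from zero. There is a nonnegative subharmonic $\varphi\in L^1(\nu)$ with $J_b(\varphi)\ge\D_2(\mu,\PP^\sh_{\le\nu})$. If $\int\varphi\,d\bar\mu\le\int\varphi\,d\nu$, equality holds. If moreover $\mu$ is absolutely continuous, $\bar\mu$ is unique and equals $(\nabla\Phi)_\#\mu$ for the Laplacian contraction $\Phi=(\frac12|\cdot|^2+\frac12\varphi)^*$.
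\item Some $\psi\in\A_\sh\cap C(\bar X)$ satisfies $J_f(\psi)=\D_2(\PP^\sh_{\mu\le},\nu)$. Let $\nu$ be absolutely continuous, let $\Psi$ be the Laplacian expansion $(\frac12|\cdot|^2-\frac12\psi)^*$, and let $\bar\nu=(\nabla\Psi)_\#\nu\in P(\bar X)$. A forward projection exists if and only if $\bar\nu(\partial X)=0$, and it then equals $\bar\nu$. In any case $\bar\nu|_X$ is absolutely continuous, and for a.e.\ $y$ with $\nabla\Psi(y)\in X$ we have, in terms of densities,
\[
\det D^2\Psi(y)\ge1,\qquad\bar\nu(\nabla\Psi(y))\le\nu(y).
\]
\end{enumerate}
\end{mainthm}

The hypotheses in (2) are those used in \cite[Theorem 10.1 and the proof of Theorem 11.5]{KR}, and there we only condense their argument. The boundary proviso in (3) is absent from \cite{KR}, but it is necessary (Example \ref{x:bdry}). The subharmonic envelope and the arithmetic--geometric mean inequality are used as in \cite{KR}. We avoid regularity theory for the obstacle problem, and so do not obtain the further assertion of \cite[Theorem 10.5]{KR} that $\psi$ is Lipschitz.

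\medskip
\noindent\textbf{Notation.} On a metric space, $\|\cdot\|$ is the distance to a base point, with $\|\cdot\|^0=1$. The probabilities with finite $k$-th moment form $P_k$, and $\Pi(\xi,\eta)$ is the set of couplings. The continuous, respectively Borel, functions dominated in absolute value by a multiple of $1+\|\cdot\|^k$ form $C_{b,k}$, respectively $\mathscr S_{b,k}$. Compactly supported continuous functions form $C_c$. A subscript $2$ in place of $c$ refers to the cost $|x-y|^2$. The Legendre transform $\theta^*$ is a supremum over the set where $\theta$ is defined.

\section{Linear stochastic order}

Put $Q_c\varphi(x)=\inf_y\{\varphi(y)+c(x,y)\}$ and $Q_{\bar c}\psi(y)=\sup_x\{\psi(x)-c(x,y)\}$, and
\begin{equation}\label{e:J}
J_b(\varphi)=\int Q_c\varphi\,d\mu-\int\varphi\,d\nu,\qquad
J_f(\psi)=\int\psi\,d\mu-\int Q_{\bar c}\psi\,d\nu.
\end{equation}
Where existence is in doubt, $\int Q_c\varphi\,d\mu$ is the supremum of the integrals of integrable minorants, and $\int Q_{\bar c}\psi\,d\nu$ is defined symmetrically.

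Let $\psi(x)-\varphi(y)\le c(x,y)$ and $\pi\in\Pi(\xi,\eta)$, with $\psi\in L^1(\mu+\xi)$ and $\varphi\in L^1(\nu+\eta)$. Suppose that either $\xi=\mu$, $\eta\le_\A\nu$ and $\varphi\in\A$, or $\eta=\nu$, $\mu\le_\A\xi$ and $\psi\in\A$. The definition of the order gives
\begin{equation}\label{e:weak}
\int c\,d\pi-\Big(\int\psi\,d\mu-\int\varphi\,d\nu\Big)\ge\int\big(c(x,y)-\psi(x)+\varphi(y)\big)\,d\pi\ge0.
\end{equation}
Hence, for either problem and with $J=J_b$ or $J_f$,
\begin{equation}\label{e:chain}
\D_c\le\sup_{\A\cap C_{b,k}}J\le\sup_{\A\cap\mathscr S_{b,k}}J\le\T_c.
\end{equation}
Thus the inequality $\T_c\le\D_c$ also yields the $c$-transform forms of the duality stated in \cite{KR}.

\begin{remark}\label{r:cases}
Conditions (b1) and (b2) follow from (a1) in each of these cases.
\begin{itemize}
\item $Y$ is compact; take $\rho=0$. Since (a2) is automatic for $k=0$, this covers \cite[Theorems 3.2 and 3.4]{KR}.
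\item $\A=C_b$ and $k=0$, by tightness of $\nu$. This is the Kantorovich duality.
\item $Y=\R^d$, $k>0$, and $\A$ is stable under $\varphi\mapsto\max(\varphi,-n)$. Examples are the convex and increasing convex orders.
\item $Y=\R^d$ and the order is induced by $\A\cap C_{b,l}$ for some $0\le l<k$. An example is $-\A_\cx$ with $k=2$, that is, the forward convex order problem.
\end{itemize}
\end{remark}

\section{Duality}

\subsection{Backward projection}

\begin{proof}[Proof of Theorem \ref{t1}(1) and (2)]
Write $D=\D_c(\mu,\PP^\A_{k,\le\nu})\ge0$ and $E=C_{b,k}(X\times Y)$. Every generalized plan costs at least $D$, as one sees by testing it on $\psi(x)-\varphi(y)\le c$. If $D=\infty$, both claims hold, with minimizers $\mu\otimes\nu$ and $\nu$. Assume $D<\infty$.

\textbf{1}. For $g\in E$ define
\[
p(g)=\inf\Big\{tD-\int u\,d\mu+\int\varphi\,d\nu:\ g(x,y)\le t\,c(x,y)-u(x)+\varphi(y)\Big\},
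\]
where $t>0$, $u\in C_{b,k}(X)$ and $\varphi\in\A\cap C_{b,k}(Y)$. By (a2), $p<\infty$. The triples $(t,u,\varphi)$ are stable under sums and positive multiples, so $p$ is subadditive and positively homogeneous. If $0\le tc-u+\varphi$, then $(u/t,\varphi/t)$ is admissible for $D$. Hence $p(0)\ge0$, and $t\downarrow0$ gives $p(0)=0$. Since $0\le p(g)+p(-g)$, the functional $p$ is finite.

By the Hahn--Banach theorem there is a linear $L\le p$ on $E$. The triples $(t,0,0)$, $(t,\mp u,0)$ and $(t,0,\varphi)$, with $t\downarrow0$, give
\[
L(g)\le0\ \text{ for }g\le0,\qquad L(\pm u)\le\pm\int u\,d\mu,\qquad L(\varphi)\le\int\varphi\,d\nu.
\]
So $L$ is a generalized plan. The triple $(1,0,0)$ gives $L(c)\le D$, which proves (1).

\textbf{2}. By the Riesz theorem, $L$ agrees on $C_c(X\times Y)$ with a Radon measure $\pi$. Approximating nonnegative lower semicontinuous functions from below by elements of $C_c$, we get
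\begin{equation}\label{e:riesz}
\int c\,d\pi\le D,\qquad\int g\,d\pi\le L(g)\quad\text{for }0\le g\in E.
\end{equation}
In particular $\pi$ has mass at most $1$. Fix $\epsilon>0$. By (b1) there is a nonnegative $\rho\in C_{b,k}(Y)$ with $L(\rho)\le\epsilon$ and $\rho\ge1$ outside a compact set $K$; in the first alternative take a small multiple of $\|y\|^k$. Choose $a\in C_c(X)$ and $b\in C_c(Y)$ with values in $[0,1]$, such that $\int a\,d\mu\ge1-\epsilon$ and $b=1$ on $K$. Then $a(x)b(y)\ge a(x)-\rho(y)$, so $\int ab\,d\pi=L(ab)\ge1-2\epsilon$. Thus $\pi$ is a probability.

\textbf{3}. By adding constants, \eqref{e:riesz} now holds for every $g\in E$ that is bounded below. Taking $g=\pm u$ with $u\in C_b(X)$ shows that the first marginal of $\pi$ is $\mu$. Taking $g=\|y\|^k$ shows that the second marginal $\bar\mu$ is in $P_k(Y)$. For $\varphi$ as in (b2),
\[
\int\varphi\,d\bar\mu\le\int(\varphi+\epsilon\|y\|^k)\,d\pi\le\int\varphi\,d\nu+\epsilon L(\|y\|^k).
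\]
Letting $\epsilon\downarrow0$ gives $\bar\mu\le_\A\nu$. Since $\T_c(\mu,\bar\mu)\le D$, item (2) follows from \eqref{e:chain}.
\end{proof}

\subsection{Forward projection}

\begin{proof}[Proof of Theorem \ref{t1}(3)]
The relation $\mu\le_\A\xi$ is the same as $\xi\le_{-\A}\mu$. So the forward problem is the backward problem for $-\A$ with the two spaces exchanged. The substitution $(\psi,\varphi)\mapsto(-\varphi,-\psi)$ identifies the two dual problems.
\end{proof}

\subsection{Two duality gaps}\label{s:gap}

Both examples use $c=|x-y|^2$, $\mu=\delta_0$ and $\nu=\delta_1$, and both satisfy (a1) and (a2).

\begin{example}[Loss of mass]
Let $X=\{0\}$, $Y=(0,1]$, $k=0$ and $\A=\{ty(1-y):t\ge0\}$. Only $\delta_1$ lies below $\nu$, so the primal value is $1$. Letting $y\downarrow0$ shows that $Q_2\varphi(0)=0=\varphi(1)$ for every $\varphi\in\A$, so the dual value is $0$. Here (b2) holds.
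\end{example}

\begin{example}[Loss of moment]
Let $X=Y=\R$ and $k=2$, so that (a2) holds with $\alpha=\frac12$. Let $\A$ consist of the functions
\[
\varphi(y)=s\min(|y|,|y-1|)+t(y-2y^2),\qquad s,t\ge0.
\]
If $\eta\le_\A\nu$, the first generator forces $\eta(\{0,1\})=1$, and the second then forces $\eta=\delta_1$. The primal value is $1$. If $t>\frac12$, then $Q_2\varphi(0)=-\infty$. Otherwise $J_b(\varphi)\le\varphi(0)-\varphi(1)=t\le\frac12$. So the dual value is at most $\frac12$. Here (b1) holds.
\end{example}

These contradict \cite[Theorem 4.3]{KR} and, by the symmetry above, \cite[Theorem 4.4]{KR}. In the proof given there, the functional $\mathcal I$ is defined under the restriction $\varphi-v\in C_0(Y)$, but its conjugate is computed with $\varphi$ and $v$ varying independently.

\section{Convex order projections}

The only result on optimal transport needed here is the classical Knott--Smith criterion \cite[Theorem 2.12]{Vi}: \emph{if square integrable random vectors $(W,V)$ maximize $\E[W\cdot V]$ among all couplings of their laws, then $W\in\partial f(V)$ almost surely for some $f\in\A_\cx$.}

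\subsection{The potential}

\begin{lemma}\label{l:key}
Let $\mu,\nu\in P_2(\R^d)$. There are random vectors $U\sim\mu$, $V\sim\nu$ and a function $f\in\A_\cx$ such that, with $Z=\E[V|U]$ and $W=U-Z$,
\[
W\in\partial f(V)\cap\partial f(Z)\quad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
\textbf{1}. For $\pi=\mu(dx)\pi_x(dy)\in\Pi(\mu,\nu)$ let $w_\pi(x)=x-\int y\,d\pi_x(y)$. Then
\[
\|w_\pi\|_{L^2(\mu)}^2=\sup_{h\in C_c(\R^d;\R^d)}\int\big(2h(x)\cdot(x-y)-|h(x)|^2\big)\,d\pi.
\]
Each integral is weakly continuous in $\pi$, because the integrand is continuous and $O(1+|y|)$ and the marginals are fixed. So the left side has a minimizer $\pi$ on the compact set $\Pi(\mu,\nu)$. Let $(U,V)\sim\pi$ and $w=w_\pi$, so that $W=w(U)$. Since $w_\pi$ is affine in $\pi$, differentiating along $(1-t)\pi+t\pi'$ at $t=0$ gives
\[
\int w(x)\cdot y\,d\pi'\le\int w(x)\cdot y\,d\pi\qquad\text{for all }\pi'\in\Pi(\mu,\nu).
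\]

\textbf{2}. Every $\gamma\in\Pi(w_\#\mu,\nu)$ is the image under $(x,y)\mapsto(w(x),y)$ of such a $\pi'$, namely $\mu(dx)\gamma_{w(x)}(dy)$. So $(W,V)$ maximizes $\E[W\cdot V]$, and there is $f\in\A_\cx$ with $W\in\partial f(V)$, that is, $V\in\partial f^*(W)$. Given $U$, the set $\partial f^*(W)$ is a fixed closed convex set. It therefore contains the conditional mean $Z$.
\end{proof}

\subsection{Duality, attainment and characterization}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $U,V,Z,W,f$ from Lemma \ref{l:key} and set
\[
\Phi=(f+\tfrac12|\cdot|^2)^*,\qquad M=\E|W|^2.
\]
Then $\Phi^*=f+\frac12|\cdot|^2$, so $\varphi=2f$. As $\Phi$ is a convex contraction, $\psi\in\A_\cx\cap C_{b,2}$. Expanding the square,
\begin{equation}\label{e:FY}
|x-y|^2-\psi(x)+\varphi(y)=2\big(\Phi(x)+\Phi^*(y)-x\cdot y\big)\ge0.
\end{equation}
Equality holds exactly when $y=\nabla\Phi(x)$, or equivalently $x\in\partial\Phi^*(y)=y+\partial f(y)$. The conjugacy of $\Phi$ and $\Phi^*$ reads $\psi=Q_2\varphi$ and $\varphi=Q_{\bar2}\psi$. This is (4).

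\textbf{1}. By the lemma, \eqref{e:FY} is an equality at $(U,Z)$ and at $(V+W,V)$. In particular $\varphi(Z)$ and $\varphi(V)$ are integrable. Since $W$ is a subgradient at both $V$ and $Z$, we have $f(V)-f(Z)=W\cdot(V-Z)$, whose conditional mean given $U$ is zero. Hence
\[
M=\E\psi(U)-\E\varphi(Z)=\int\psi\,d\mu-\int\varphi\,d\nu=J_b(\varphi)=J_f(\psi).
\]

\textbf{2}. Let $\bar\mu$ be the law of $Z$ and $\bar\nu$ the law of $V+W$. We have $\E[V|U]=Z$ and $\E[V+W|U]=U$, so Jensen's inequality gives $\bar\mu\le_\cx\nu$ and $\mu\le_\cx\bar\nu$. Both couplings $(U,Z)$ and $(V+W,V)$ cost $M$.

Now \eqref{e:weak} applies to $(\psi,\varphi)$ and any competitor of finite cost. Indeed, such a competitor lies in $P_2$, and $\varphi$, having an affine minorant, is integrable for every $\eta\le_\cx\nu$. So every competing plan costs at least $M$, and a plan of cost $M$ is carried by the equality set of \eqref{e:FY}. Thus both primal values equal $M$, and the backward projection can only be $(\nabla\Phi)_\#\mu$.

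If $\nu$ is absolutely continuous, the convex function $\Phi^*$ is differentiable $\nu$-a.e., being finite $\nu$-a.e. So the forward projection can only be $(\nabla\Phi^*)_\#\nu$. For a compact Lebesgue null set $N$ we have $\bar\nu(N)\le\nu(\nabla\Phi(N))=0$, because $V=\nabla\Phi(V+W)$ and $\nabla\Phi$ is Lipschitz. Hence $\bar\nu$ is absolutely continuous.

\textbf{3}. Let $\psi_n\uparrow\psi$ be maxima of finitely many affine functions. The functions
\[
\varphi_n(y)=Q_{\bar2}\psi_n(y)=\sup_z\{\psi_n(y+z)-|z|^2\}
\]
are convex, Lipschitz and at most $\varphi$. So $(\psi_n,\varphi_n)$ is admissible for both dual problems, for $k=1$ and $k=2$. Its value is at least $\int\psi_n\,d\mu-\int\varphi\,d\nu$, which tends to $M$. With \eqref{e:chain} this completes (1).
\end{proof}

\begin{remark}
The converse statements \cite[Theorems 7.5 and 7.7]{KR} follow at once. If any convex contraction $\Phi$ satisfies $(\nabla\Phi)_\#\mu=\nu$, then \eqref{e:FY} and \eqref{e:weak} show that $\nu$ is the backward projection and $\mu$ is a forward one. If the gradient of a convex expansion sends $\nu$ to $\mu$, its Legendre transform is such a $\Phi$.

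For compactly supported $\mu$ and $\nu$, $|W|$ is bounded by some $R$. Lemma \ref{l:key} then also holds for the largest $R$-Lipschitz convex minorant of $f$, so $\varphi$ can be taken Lipschitz.
\end{remark}

\section{Subharmonic order projections}

Let $R=\operatorname{diam}(X\cup Y)$. On $\bar X\times\bar Y$ the cost is at most $R^2$ and is $2R$-Lipschitz in each variable, so finite $c$-transforms are $2R$-Lipschitz.

\subsection{Backward projection}

\begin{proof}[Proof of Theorem \ref{t3}, backward part]
\textbf{1}. The function $\rho=(2-n\dist(\cdot,\partial Y))^+$ is convex on $Y$ and satisfies (b1) for large $n$. Conditions (a2) and (b2) are trivial for $k=0$. Theorem \ref{t1} gives the duality and a projection $\bar\mu$. Call the common value $D$.

\textbf{2}. Take $\varphi_n\in\A_\sh$ with $J_b(\varphi_n)\to D$ and $\inf\varphi_n=0$. Then $0\le Q_2\varphi_n\le R^2$, and along a subsequence $Q_2\varphi_n\to u$ uniformly. The lower bound on the density of $\nu$ makes $(\varphi_n)$ bounded in $L^1(Y)$, hence locally uniformly bounded by the sub-mean value inequality. A locally uniformly bounded sequence of subharmonic functions has a subsequence converging a.e.\ to a subharmonic function \cite[Theorem 4.1.9]{Ho}. Call the limit $\varphi$. The inequalities $\varphi(y)\ge0$ and $\varphi(y)\ge u(x)-|x-y|^2$ hold for a.e.\ $y$, and so for all $y$ by upper semicontinuity. Thus $Q_2\varphi\ge u$, and Fatou's lemma gives $\varphi\in L^1(\nu)$ and $J_b(\varphi)\ge D$.

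\textbf{3}. If $\int\varphi\,d\bar\mu\le\int\varphi\,d\nu$, then \eqref{e:weak} holds for $(Q_2\varphi,\varphi)$ and an optimal $\pi\in\Pi(\mu,\bar\mu)$. It gives $J_b(\varphi)=D$ and $Q_2\varphi(x)=\varphi(y)+|x-y|^2$ for $\pi$-a.e.\ $(x,y)$. The last equality implies $y\in\partial\Phi(x)$, so $\bar\mu=(\nabla\Phi)_\#\mu$ when $\mu$ is absolutely continuous. The average of optimal plans for two projections is again an optimal plan. By the Knott--Smith criterion it is carried by a graph over $x$, so the two plans coincide.
\end{proof}

\subsection{Forward projection}

\begin{proof}[Proof of Theorem \ref{t3}, forward part]
Write $T=\T_2(\PP^\sh_{\mu\le},\nu)$.

\textbf{1}. For large $n$ let $X_n=\{x\in X:\dist(x,\partial X)>1/n\}$, $m_n=\mu(X_n)$ and $\mu_n=\mu|_{X_n}/m_n$. If $\xi\in P(\bar X_n)$ dominates $\mu_n$, then $m_n\xi+\mu|_{X\setminus X_n}$ dominates $\mu$. Hence $T\le\T_2(\xi,\nu)+(1-m_n)R^2$. Apply Theorem \ref{t1}(3) on the compact set $\bar X_n$, to the cone of restrictions of $\A_\sh$. We obtain $\psi_n\in\A_\sh$ with
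\[
T\le\int\psi_n\,d\mu_n-\int v_n\,d\nu+o(1),\qquad v_n(y)=\max_{x\in\bar X_n}\{\psi_n(x)-|x-y|^2\}.
\]
After adding constants and passing to a subsequence, $v_n\to v$ uniformly on $Y$.

Let $g=Q_2v\in C(\bar X)$. Let $e_n$ and $\psi$ be its largest subharmonic minorants on $X_n$ and on $X$. By Lemma \ref{l:env}, $\psi\in\A_\sh\cap C(\bar X)$. On $X_n$ we have $\psi_n\le e_n+\|v_n-v\|_\infty$. The $e_n$ are uniformly bounded and decrease to a subharmonic minorant of $g$ on $X$, which is at most $\psi$. Dominated convergence gives $T\le\int\psi\,d\mu-\int v\,d\nu$. Since $(\psi,v)$ is admissible, \eqref{e:chain} yields the duality and $J_f(\psi)=T$.

\textbf{2}. Put $\theta=\frac12|\cdot|^2-\frac12\psi$ on $\bar X$, so that $\Psi=\theta^*$ is convex and Lipschitz, and $Q_{\bar2}\psi=2\Psi-|\cdot|^2$. By \eqref{e:weak}, every minimizing sequence of plans $\pi_j$ satisfies
\[
\int\big(\theta(x)+\Psi(y)-x\cdot y\big)\,d\pi_j\to0.
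\]
The integrand is continuous and nonnegative on $\bar X\times\bar Y$, and vanishes only where $x\in\partial\Psi(y)$. For absolutely continuous $\nu$, it follows that $\pi_j\to(\nabla\Psi,\mathrm{id})_\#\nu$ weakly, and this plan costs $T$. So any projection equals $\bar\nu$. Conversely, if $\bar\nu(\partial X)=0$, integrals of functions in $C_b(X)$ pass to the limit. Then $\mu\le_\sh\bar\nu$, and $\bar\nu$ is a projection.

\textbf{3}. By Alexandrov's theorem \cite[Theorem 5.5.4]{AGS}, at a.e.\ $y$ the function $\Psi$ has a second-order expansion, whose Hessian $H\ge0$ is the approximate differential of $\nabla\Psi$. Let $G$ be the set of such $y$ with $x=\nabla\Psi(y)\in X$. For $y\in G$, the maximizer defining $\Psi(y)$ is a subgradient, hence equals $x$. So $\theta(x)=x\cdot y-\Psi(y)$. Fix $\epsilon>0$ and let $B=(H+\epsilon I)^{-1}$. For small $z$,
\[
\theta(x+z)\ge(x+z)\cdot(y+Bz)-\Psi(y+Bz)\ge\theta(x)+y\cdot z+\tfrac12z\cdot Bz.
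\]
Average over the sphere $|z|=r$. Since $\psi$ is subharmonic, the left side has mean at most $\theta(x)+r^2/2$. Therefore $\operatorname{tr}B\le d$, and $\det B\le1$ by the arithmetic--geometric mean inequality. Letting $\epsilon\downarrow0$ gives $\det H\ge1$.

The map $\nabla\Psi$ is injective on $G$: otherwise $\Psi$ would be affine on a segment ending in $G$, and $H$ would be singular there. For an injective, approximately differentiable map with nonzero Jacobian, the image of a density is that density divided by the Jacobian \cite[Lemma 5.5.3]{AGS}. So $\bar\nu|_X=(\nabla\Psi)_\#(\nu|_G)$ has density $\nu(y)/\det H\le\nu(y)$ at $\nabla\Psi(y)$.
\end{proof}

\begin{example}\label{x:bdry}
Let $X=Y$, let $\nu$ be uniform, and let $\mu$ have a different barycenter from $\nu$. A forward projection in $P(X)$ would have density at most $1/|X|$, and so would equal $\nu$. But $\mu\le_\sh\nu$ forces equal barycenters. Hence $\bar\nu$ charges $\partial X$ and is not absolutely continuous.
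\end{example}

\appendix
\section{Subharmonic envelopes}

The following fact is classical. We include the translation argument of Walsh \cite{Wa}.

\begin{lemma}\label{l:env}
Let $X\subset\R^d$ be bounded, convex and open, and let $g\in C(\bar X)$. Then $g$ has a largest subharmonic minorant $e$ on $X$, and $e$ is uniformly continuous.
\end{lemma}

\begin{proof}
The upper semicontinuous regularization of the supremum of all subharmonic minorants is subharmonic and at most $g$. This is $e$. Convex domains are regular for the Dirichlet problem, so there is $\tau\in C(\bar X)$ with $\Delta\tau=1$ in $X$ and $\tau=0$ on $\partial X$. Note that $\tau\le0$.

Fix $\epsilon>0$ and a polynomial $q$ with $g-\epsilon\le q\le g$. For large $\lambda$, the function $q+\lambda\tau$ is a subharmonic minorant of $g$. So for small $\delta>0$ we have $e\ge g-2\epsilon$ where $\dist(\cdot,\partial X)<2\delta$, and also $|g(x)-g(x')|\le\epsilon$ when $|x-x'|\le\delta$. For $|h|\le\delta$ and $x,x+h\in X$,
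\[
e(x+h)-3\epsilon\le g(x)-2\epsilon,
\]
and the right side is at most $e(x)$ if $\dist(x,\partial X)<2\delta$. Replacing $e$ by $\max\{e,e(\cdot+h)-3\epsilon\}$ on $\{\dist(\cdot,\partial X)>\delta\}$ therefore gives another subharmonic minorant. By maximality, $e(x+h)\le e(x)+3\epsilon$ whenever $x,x+h\in X$.
\end{proof}

\end{document}
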